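\documentclass{article}
\usepackage{amsmath,amssymb}
\title{On finitization of the Gordon identities\\ for simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\par\medskip{\it Proof.}\ }{\rule{7pt}{7pt}\par\medskip}
\newenvironment{lproof}{\par\medskip{\it Proof of the lemma.}\ }{\rule{5pt}{5pt}\par\medskip}
\newcommand{\bin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\pt}[1]{\par\medskip{\large\bf #1}\ }
\def\CC{{\mathbb C}}\def\ZZ{{\mathbb Z}}\def\QQ{{\mathbb Q}}\def\PP{{\mathbb P}}
\def\g{{\mathfrak g}}\def\n{{\mathfrak n}}\def\bb{{\mathfrak b}}
\def\nn{\widehat{\mathfrak n}}\def\Sym{{\mathfrak S}}
\def\JJ{{\cal J}}\def\GG{{\cal G}}
\def\ord{{\rm ord}}\def\ch{{\rm ch}\,}
\begin{document}
\maketitle

\begin{abstract}
We extend the Feigin--Loktev finitization of the Gordon identities from
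$\mathfrak{sl}_2$ to all simple Lie algebras, all positive integer levels and
all pairs of dominant weights. The bosonic and fermionic formulas for the
coinvariants are deduced from a vanishing theorem on symmetric powers of the
projective line. We also prove the conjecture of Feigin and Loktev on the
singular point.
\end{abstract}

{\large\bf 1. Introduction.}

Let $\g$ be a simple Lie algebra, let $\n$ be its maximal nilpotent subalgebra
and let $\nn=\n[t,t^{-1}]$. Fix an integer level $k\ge1$. Every integral weight
$\lambda$ is the weight of an extremal vector $v_\lambda$ in an integrable
highest weight $\widehat\g$--module of level $k$. The space
$W_\lambda=U(\nn)v_\lambda$ is the principal subspace of Feigin and Stoyanovsky
\cite{FS}. Place $W_\lambda$ and $W_\mu$ at the points $0$ and $\infty$ of the
projective line, and let $D(k,\lambda,\mu)$ be the space of
$\nn$--coinvariants of their tensor product. For dominant $\lambda$ and $\mu$
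it is finite--dimensional, and we want to find its character.

For $\g=\mathfrak{sl}_2$, $\lambda=l$ and $\mu=(N-1)k+r$ this is the space
$D_N(k,l,r)$ of Feigin and Loktev \cite{FL}. They wrote its character in two
ways: as a fermionic sum of products of $q$--binomial coefficients, and as a
bosonic sum of rational functions $d_N^{m,n}$ over the simple vertices of a
polyhedron. The equality of the two sums is a finite version of the
Andrews--Gordon identity; see also \cite{FF}, \cite{W}.

The bosonic formulas known to us in higher rank concern infinite--dimensional
spaces. For the vacuum space $W_0$ they are due to Feigin, Feigin, Jimbo, Miwa
and Mukhin \cite{F1}, \cite{F2}, \cite{FJM}. For subspaces generated by an
abelian subalgebra of $\widehat{\mathfrak{sl}}_n$ they are given in
\cite{FJLMM}, \cite{Ma}.

Let $\chi_\lambda(q,z)$ be the character of $W_\lambda$. Our main result
(theorem~\ref{glue}) is that for any $\g$, any $k$ and any dominant
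$\lambda,\mu$
$$\ch D(k,\lambda,\mu)=\bigl[\chi_\lambda(q,z)\,\chi_\mu(q^{-1},z)\bigr]_{\lambda+\mu},$$
where the bracket $[\ ]_\sigma$ keeps the terms $z^\beta$ with $\sigma-\beta$
dominant. From this we derive a bosonic formula (theorem~\ref{bos}) and a
fermionic formula (theorem~\ref{fer}). For instance, for $\lambda=0$ and
$\mu=k\xi$, where $\xi$ is a dominant coweight, the character equals both sides
of the identity
{\small
\begin{multline}\label{ident}
\sum_v q^{\frac12v^tCv}z^{|v|}\prod_{i,s}
\bin{s(\xi,\alpha_i)-(Cv)_{i,s}+v_{i,s}}{v_{i,s}}_q=\\
=\Biggl[\sum_{\alpha,\alpha'\in Q^\vee_+}
\frac{z^{k(\alpha+\alpha')}q^{k\left(\frac12(\alpha,\alpha)+(\xi,\alpha')-\frac12(\alpha',\alpha')\right)}
B_\alpha(q,z)B_{\alpha'}(q^{-1},q^\xi z)}
{\prod_{\gamma>0}\prod_{j=(\alpha,\gamma)+1}^{(\xi-\alpha',\gamma)-1}(1-q^jz^\gamma)}\Biggr]_{k\xi}.
\end{multline}}%
The notation is explained in 2.1 and 2.5. The functions $B_\alpha$ are rational
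and do not depend on $k$, and the number of terms that contribute on the right
is bounded independently of $k$. For $\mathfrak{sl}_2$ the bracket amounts to
discarding some of the terms, which gives the main theorem of \cite{FL}. Already
for $\mathfrak{sp}_4$ no formula of that simpler shape exists in general (see
2.7).

The proof does not use a monomial basis, and we do not construct one. We
realize the dual of $D(k,\lambda,\mu)$ as the space of sections of a sheaf on a
product of symmetric powers of $\PP^1$. By the Lefschetz formula the Euler
characteristic of this sheaf is a coefficient of
$\chi_\lambda(q,z)\chi_\mu(q^{-1},z)$. The sheaf is the symmetric part of a
multiplier ideal, and the ampleness condition of the Nadel vanishing theorem
turns out to be the dominance of $\lambda+\mu-\beta$.

Several ideas are borrowed. Square integrability of correlation functions
against a master function goes back to Ramadas \cite{R} and Belkale \cite{B};
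see also \cite{BM}. They use the parameter $k+h^\vee$, while we use
$k+\varepsilon$. Lemma~\ref{MN} is a two--sided variant of the $M=N$ theorem of
Di~Francesco--Kedem \cite{DFK} and Lin \cite{Li}, and the factorization of
unrestricted fermionic sums appears in \cite{Mo}. In particular, as an identity
of series, the vacuum case (\ref{ident}) is close to a combination of these
works with \cite{F2}. The treatment of non--rectangular weights in
theorem~\ref{fer} follows \cite{AKS}. The statements on the spaces $W_\lambda$
themselves are auxiliary, and we prove them in the form that we need.

\pt{2.1}
Normalize the invariant form so that long roots have square $2$. Let $\alpha_i$
be the simple roots, $\omega_i$ the fundamental weights and $\rho=\sum\omega_i$.
Put $\nu_i=2/(\alpha_i,\alpha_i)$, so that $\alpha_i^\vee=\nu_i\alpha_i$. Put
$k_\gamma=2k/(\gamma,\gamma)$ for a root $\gamma$, and $k_i=\nu_ik$. By $Q_+$
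and $Q_+^\vee$ denote the semigroups spanned by the $\alpha_i$ and by the
$\alpha_i^\vee$. Let $\n$ be spanned by the root vectors $f_\gamma$ of weights
$-\gamma$, $\gamma>0$, let $f_i=f_{\alpha_i}$, and let $\bb$ be the opposite
Borel subalgebra.

Write $x[n]=x\otimes t^{-n}$ and $f_\gamma(x)=\sum f_\gamma[n]x^n$. The algebra
$U=U(\nn)$ is bi--graded by $\deg f_\gamma[n]=(\gamma,n)$. In characters the
degree $(\beta,n)$ is counted as $z^\beta q^n$, and $q^\xi z$ means the
substitution $z^\beta\mapsto q^{(\xi,\beta)}z^\beta$. Rational functions are
expanded in the monomials $z^\beta$, $\beta\in Q_+$. We put
$(a)_n=(a;q)_n=\prod_{j=0}^{n-1}(1-q^ja)$, and for $b<a$ we read
$\prod_{j=a}^bx_j$ as $\prod_{j=b+1}^{a-1}x_j^{-1}$.

Write $W_\lambda=U/I_\lambda$. Extremal weights have the maximal norm among the
weights of an integrable highest weight module \cite[Proposition 11.4]{K}.
Hence
\begin{equation}\label{kac}
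(W_\lambda)_{\beta,n}\ne0\quad\Longrightarrow\quad
h_\lambda(\beta,n):=2kn+2(\lambda,\beta)-(\beta,\beta)\ge0 .
\end{equation}
For dominant $\lambda$ the space $W_\lambda$ contains the finite--dimensional
Demazure module $F_\lambda=U(\g[t])v_\lambda=U(\n[t])v_\lambda$. If moreover
$(\lambda,\theta)\le k$ for the highest root $\theta$, then $F_\lambda$ is the
irreducible $\g$--module $V_\lambda$. The characters $F_\lambda(q,z)$ and
$V_\lambda(z)$ are normalized to have the constant term $1$.

Let $x[n]$ act on $W_\lambda\otimes W_\mu$ as $x[n]\otimes1+1\otimes x[-n]$. The
space of coinvariants is
$$D(k,\lambda,\mu)=U/(I_\lambda+\bar I_\mu),$$
where the bar is the anti--automorphism $x[n]\mapsto-x[-n]$. Denote its
character by $d(k,\lambda,\mu)$. For a dominant coweight $\xi$ put
$d_\xi(k,\lambda,\mu)=d(k,\lambda,\mu+k\xi)$.

\begin{proposition}\label{dom}
If $\lambda$ and $\mu$ are dominant, then $D(k,\lambda,\mu)$ is
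finite--dimensional and $d(k,\lambda,\mu)=[d(k,\lambda,\mu)]_{\lambda+\mu}$.
\end{proposition}

\begin{proof}
The coinvariants are spanned by $Uv_\lambda\otimes v_\mu$. Write
$U=U(t^{-1}\n[t^{-1}])U(\n[t])$ and move the first factor to $v_\mu$. We see
that $D(k,\lambda,\mu)$ is a quotient of the $\n$--coinvariants of the
finite--dimensional $\g$--module $F_\lambda\otimes F_\mu$. All the weights of
these coinvariants are dominant.
\end{proof}

\pt{2.2}
Write $(\lambda,\gamma^\vee)=s_\gamma k_\gamma+m_\gamma$ with
$0<m_\gamma\le k_\gamma$, and consider the elements
\begin{equation}\label{rel}
f_\gamma[-s_\gamma-1],\qquad f_\gamma[-s_\gamma]^{m_\gamma+1}\qquad(\gamma>0).
\end{equation}
The function $h_\lambda$ is negative on their degrees. We use two known
presentations.

\begin{itemize}
\item For dominant $\lambda$ the module $F_\lambda$ is the quotient of the
$\g[t]$--module induced from the character $\lambda$ of $\bb[t]$ by the
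relations (\ref{rel}) and $f_i[0]^{(\lambda,\alpha_i^\vee)+1}$ \cite[\S3]{CV}.

\item For $\g=\mathfrak{sl}_2$ the ideal $I_\lambda$ is generated by $f[n]$ with
$n<-s$, by $f[-s]^{m+1}$ and by the coefficients of
$(\sum_{n\ge-s}f[n]x^n)^{k+1}$. Up to a shift of indices this is the theorem of
\cite{FS}, \cite{CLM}.
\end{itemize}

By the second one, $D(k,l,(N-1)k+r)$ is the space $D_N(k,l,r)$ of \cite{FL},
with $e_i=f[i-1]$.

\begin{lemma}\label{pres}
The left ideal $I_\lambda$ is generated by the spaces $U_{\beta,n}$ with
$h_\lambda(\beta,n)<0$ and by the coefficients of the series
$(\sum_{n\ge-s_{\alpha_i}}f_i[n]x^n)^{k_i+1}$.
\end{lemma}

\begin{lproof}
Let $I'$ be the left ideal with these generators, and let $U_i$ be the algebra
generated by the $f_i[n]$. The vector $v_\lambda$ is extremal in an irreducible
integrable module of level $k_i$ over the $i$th subalgebra
$\widehat{\mathfrak{sl}}_2$. So (\ref{kac}) and the second presentation give
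$I_\lambda\cap U_i\subset I'\subset I_\lambda$.

Take $\xi\in Q^\vee$ with all $(\xi,\alpha_i)$ large. Conjugating
$\g[t]=\n[t]\oplus\bb[t]$ by the translation $t_{-\xi}$ of the affine Weyl group
we get an algebra $\n_\xi\oplus\bb_\xi$. Here $\n_\xi$ is spanned by the
$f_\gamma[n]$ with $n\le(\xi,\gamma)$, and $t_\xi$ maps $U(\n_\xi)v_\lambda$ onto
$F_{\lambda+k\xi}$. Identify the induced module with $U(\n_\xi)$. By the first
presentation, $I_\lambda\cap U(\n_\xi)$ is generated over $U(\n_\xi)$ by the
spaces $U(\bb_\xi)\cdot u$, where $u$ is an element (\ref{rel}) or a power of
$f_i[(\xi,\alpha_i)]$.

In the latter case $U(\bb_\xi)\cdot u\subset I_\lambda\cap U_i$, by comparing
weights. In the former case the degree $(\beta,n)$ of $u$ does not depend on
$\xi$. The degrees in $U(\bb_\xi)\cdot u$ have the form $(\beta-\beta',n')$ with
$0\le\beta'\le\beta$ and $n'\le n-(\xi,\beta')$, and for large $\xi$ the function
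$h_\lambda$ is negative on all of them. So
$I_\lambda\cap U(\n_\xi)\subset I'$. The algebras $U(\n_\xi)$ exhaust $U$.
\end{lproof}

Next we recall the functional realization of the dual of $U$ (\cite{FS},
\cite[\S4]{AK}). Fix $\beta\in Q_+$ and write it as a sum
$\beta_1+\dots+\beta_m$ of simple roots. We call $\beta_a$ the colour of the
variable $x_a$. Let $\Sym$ be the group of permutations that preserve colours.

Let $\varphi$ be a homogeneous functional on $U_\beta$ that vanishes on all
$U\cdot U_{\gamma,n}$ with $n\ll0$. Then
$\varphi(f_{\beta_1}(x_1)\cdots f_{\beta_m}(x_m))$ is the expansion of a
rational function $\Psi_\varphi$ in the region $|x_1|\gg\dots\gg|x_m|$.
Reordering the currents changes only the region. The functions obtained in this
way are exactly the homogeneous $\Sym$--invariant functions
\begin{equation}\label{form}
\Psi=g(x_1,\dots,x_m)\prod_{a<b,\ (\beta_a,\beta_b)<0}(x_a-x_b)^{-1},
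\end{equation}
where $g$ is a Laurent polynomial with the Serre property: for adjacent $i$ and
$j$ it vanishes when $1-(\alpha_j,\alpha_i^\vee)$ variables of colour
$\alpha_i$ and one variable of colour $\alpha_j$ coincide.

For a non--empty $S\subset\{1,\dots,m\}$ put $\beta_S=\sum_{a\in S}\beta_a$. In
$Y=(\PP^1)^m$ consider the three strata on which the variables $x_a$, $a\in S$,
are equal to each other (here $|S|\ge2$), to $0$, and to $\infty$. Denote the
orders of a function along them by $\ord_S$, $\ord_S^0$, $\ord_S^\infty$.
Placing the currents with $a\in S$ on the right, we get
\begin{equation}\label{ord}
\ord_S^0\Psi_\varphi=\min\{n:\ \varphi(U\cdot U_{\beta_S,n})\ne0\}.
\end{equation}
Up to a sign, the bar corresponds to the substitution $x_a\mapsto x_a^{-1}$.

\pt{2.3}
Fix a rational number $\varkappa$ with $k<\varkappa<k+\frac13$. Define a sheaf
$\JJ$ on $Y$. Its sections over an open set are the rational functions that have
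no poles in this set outside the strata and that satisfy, along the strata
meeting this set, the conditions

\begin{enumerate}
\item[(a)] $\ord_S\Psi+|S|-1>\varkappa^{-1}\sum_{a,b\in S,\ a<b}(\beta_a,\beta_b)$,
\item[(b)] $h_\lambda(\beta_S,\ord_S^0\Psi)\ge0$,
\item[(c)] $h_\mu(\beta_S,\ord_S^\infty\Psi)\ge0$.
\end{enumerate}

\begin{proposition}\label{real}
The map $\varphi\mapsto\Psi_\varphi$ identifies the graded duals of
$(W_\lambda)_\beta$ and of $D(k,\lambda,\mu)_\beta$ with
$H^0(\CC^m,\JJ)^\Sym$ and $H^0(Y,\JJ)^\Sym$ respectively.
\end{proposition}

\begin{proof}
The second statement follows from the first one, applied at $0$ and at
$\infty$.

Let $\varphi$ vanish on $I_\lambda$. Then (b) follows from (\ref{kac}) and
(\ref{ord}). To prove (a), recall that an integrable highest weight module of
level $k$ is a module over the simple affine vertex algebra \cite{FZ}. So the
operator product of the currents with $a\in S$ expands in the fields
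corresponding to vectors of $(W_0)_{\beta_S}$. The vectors of degree $n$ enter
with coefficients of degree $n-|S|$ in the differences $x_a-x_b$. Therefore
$\ord_S\Psi_\varphi\ge n-|S|$, where $n$ is the least number with
$(W_0)_{\beta_S,n}\ne0$. Put $h=(\rho,\beta_S)$. The sum in (a) equals
$\frac12(\beta_S,\beta_S)-h$, so it suffices to show that
\begin{equation}\label{need}
(\beta_S,\beta_S)-2h<2\varkappa(n-1).
\end{equation}

For a positive root $\gamma$ we have $(\gamma,\gamma)\le2(\rho,\gamma)$, with
equality only for simple roots. If $n=1$, then $\beta_S$ is a non--simple root,
and (\ref{need}) holds. Let $n\ge2$. By the PBW theorem $\beta_S$ is a sum of at
most $n$ positive roots $\gamma_j$, so
$(\beta_S,\beta_S)\le n\sum(\gamma_j,\gamma_j)\le2nh$. By (\ref{kac}) also
$(\beta_S,\beta_S)\le2nk$. Hence
$$(\beta_S,\beta_S)-2h\le2(n-1)\min(k,h)<2\varkappa(n-1).$$

Conversely, let $\Psi\in H^0(\CC^m,\JJ)^\Sym$ be homogeneous. We apply (a) to
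three kinds of sets. Since $(\beta_a,\beta_b)\ge-1$ and $\varkappa>1$, the sets
with $|S|=2$ show that $\Psi$ has the form (\ref{form}) with a Laurent
polynomial $g$. For a set as in the Serre property the sum in (a) is zero, and
the denominator of (\ref{form}) has order $|S|-1$. So $\ord_Sg>0$, and thus
$\Psi=\Psi_\varphi$ for some $\varphi$. For $k_i+1$ variables of colour
$\alpha_i$ the sum in (a) is $k_i(k+\nu_i^{-1})>\varkappa k_i$, so $\Psi$
vanishes when these variables coincide. Together with (b) and (\ref{ord}) this
shows that $\varphi$ kills the left ideal described in lemma~\ref{pres}.
\end{proof}

For a coweight $\xi$ we have
$h_{\mu+k\xi}(\beta,n)=h_\mu(\beta,n+(\xi,\beta))$. Hence the proposition gives
\begin{equation}\label{shift}
\chi_{\mu+k\xi}(q,z)=\chi_\mu(q,q^{-\xi}z).
\end{equation}

\pt{2.4}
We can now express the character of the coinvariants through the characters of
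the two principal subspaces.

\begin{theorem}\label{glue}
Let $\lambda$ and $\mu$ be integral weights. The coefficients of
$\chi_\lambda$ and $\chi_\mu$ are rational functions of $q$, and
$$[d(k,\lambda,\mu)]_{\lambda+\mu}=
\bigl[\chi_\lambda(q,z)\chi_\mu(q^{-1},z)\bigr]_{\lambda+\mu}.$$
If $\lambda$ and $\mu$ are dominant, the left hand side equals
$d(k,\lambda,\mu)$.
\end{theorem}

\begin{proof}
We need two lemmas.

\begin{lemma}\label{van}
For $\varkappa$ close to $k$ the sheaf $\JJ$ is the multiplier sheaf of a
$\QQ$--divisor. If $\lambda+\mu-\beta$ is dominant, then $H^j(Y,\JJ)=0$ for
$j>0$.
\end{lemma}

\begin{lproof}
For a rational $\eta>0$ put
$\epsilon_a(\lambda)=\varkappa^{-1}\bigl((\lambda,\beta_a)-\frac12(\beta_a,\beta_a)+\eta\bigr)$
and
\begin{multline*}
\Theta=\varkappa^{-1}\sum_{a<b}(\beta_a,\beta_b)\{x_a=x_b\}+\\
+\sum_a(1-\epsilon_a(\lambda))\{x_a=0\}+\sum_a(1-\epsilon_a(\mu))\{x_a=\infty\}.
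\end{multline*}
Locally the divisors in this sum form a product of braid arrangements, and our
strata are its irreducible flats. Blow up the strata in the order of increasing
dimension. We get a log resolution $\pi:\tilde Y\to Y$ with one boundary
component for each stratum \cite{LL}. So the multiplier sheaf
$\pi_*{\cal O}(K_{\tilde Y/Y}-\lfloor\pi^*\Theta\rfloor)$ is given by the
conditions
$$\ord_Z\Psi+{\rm codim}\,Z>{\rm mult}_Z\Theta\quad\mbox{for all strata }Z.$$
For a diagonal this is (a). For a stratum at zero it reads
$$\ord_S^0\Psi>\varkappa^{-1}\bigl(\tfrac12(\beta_S,\beta_S)-(\lambda,\beta_S)-\eta|S|\bigr).$$
Choose $\eta$ small, and then $\varkappa$ close to $k$. Then for all $S$ the
right hand side is slightly less than
$k^{-1}(\frac12(\beta_S,\beta_S)-(\lambda,\beta_S))$. As the order is an
integer, the condition is equivalent to (b). In the same way we get (c).

The Nadel theorem \cite[Theorem 9.4.8]{La} says that the multiplier sheaf of
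$\Theta$ has no higher cohomology if $-K_Y-\Theta$ is ample. (The divisor
$\Theta$ need not be effective, since adding an integral divisor only twists the
sheaf.) The degree of $-K_Y-\Theta$ along the $a$th factor of $Y$ is
$$\epsilon_a(\lambda)+\epsilon_a(\mu)-\varkappa^{-1}(\beta_a,\beta-\beta_a)
=\varkappa^{-1}\bigl((\lambda+\mu-\beta,\beta_a)+2\eta\bigr),$$
which is positive when $\lambda+\mu-\beta$ is dominant.
\end{lproof}

Let $\GG$ be the $\Sym$--invariant part of the direct image of $\JJ$ on
$Y/\Sym$. It is a $\CC^*$--equivariant coherent sheaf on a product of projective
spaces, and $H^j(\GG)=H^j(Y,\JJ)^\Sym$. By proposition~\ref{real} the
coefficient $\chi_{\lambda,\beta}(q)$ of $z^\beta$ in $\chi_\lambda$ is the
Hilbert series of a finitely generated module over the polynomial ring
$\CC[x_1,\dots,x_m]^\Sym$. In particular it is rational.

\begin{lemma}\label{lef}
$\displaystyle\sum_j(-1)^j\ch H^j(\GG)=
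\sum_{\beta'+\beta''=\beta}\chi_{\lambda,\beta'}(q)\,\chi_{\mu,\beta''}(q^{-1})$.
\end{lemma}

\begin{lproof}
The fixed points of $\CC^*$ on $Y/\Sym$ are the coloured divisors
$y=\beta'\cdot0+\beta''\cdot\infty$. In the Lefschetz formula the point $y$
contributes
$$\sum_j(-1)^j\,\ch{\rm Tor}_j(\GG,\CC_y)\big/\det(1-q\,|\,T_y^*).$$
Near a preimage of $y$ the divisor $\Theta$ is the sum of the divisor for
$\beta'$ in the variables close to $0$ and the divisor for $\beta''$ in the
variables close to $\infty$. So $\JJ$ is there the exterior product of the two
corresponding sheaves \cite[Proposition 9.5.22]{La}. The stabilizer of the
preimage is the product of the two corresponding groups. Hence the formal
neighbourhood of $y$ is a product, and $\GG$ is an exterior product on it. By
the K\"unneth formula the contribution splits into two factors. By graded free
resolutions and proposition~\ref{real}, these factors are the Hilbert series
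$\chi_{\lambda,\beta'}(q)$ and $\chi_{\mu,\beta''}(q^{-1})$.
\end{lproof}

For dominant $\lambda+\mu-\beta$ only $H^0(\GG)$ survives in lemma~\ref{lef},
and it is dual to $D(k,\lambda,\mu)_\beta$. The last statement of the theorem is
proposition~\ref{dom}.
\end{proof}

\pt{2.5}
To make the answer explicit we introduce fermionic sums. Let $v=(v_{i,s})$,
$1\le s\le k_i$, run over the collections of non--negative integers. Put
$$|v|=\sum sv_{i,s}\alpha_i,\qquad C_{is,ju}=(\alpha_i,\alpha_j)\min(\nu_js,\nu_iu).$$
For a collection of integer functions $\phi=(\phi_i(s))$ set
$$X^k_\phi(q,z)=\sum_v\frac{q^{\frac12v^tCv-\phi^tv}z^{|v|}}{\prod_{i,s}(q)_{v_{i,s}}}.$$
It is known that $\chi_0=X_0^k$ for all $\g$ and $k$ (see \cite[Theorem
1.2]{BKP} and the references there). By the PBW theorem the limit of these
series is
$$c_0(q,z):=X_0^\infty=\prod_{\gamma>0}(qz^\gamma)_\infty^{-1}.$$

For $\alpha\in Q_+^\vee$ let $K_\alpha$ be the finite part of the sum $X_0^1$ in
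which $\sum v_{i,s}\alpha_i^\vee=\alpha$. For simply--laced $\g$ and
$\alpha=\sum m_i\alpha_i$ it is $z^\alpha q^{(\alpha,\alpha)/2}/\prod(q)_{m_i}$.
For a weight $\sigma$ consider the operators
$$T_\alpha^{k,\sigma}f(z)=z^{k\alpha}q^{\frac k2(\alpha,\alpha)-(\sigma,\alpha)}f(q^\alpha z),
\qquad T^{k,\sigma}_\alpha T^{k,\sigma}_{\alpha'}=T^{k,\sigma}_{\alpha+\alpha'}.$$
Suppose that $\phi_i(s)=(\sigma,\alpha_i^\vee)$ for $s\ge k_i$. Separating the
entries $v_{i,s}$ with $s>k_i$ we obtain
\begin{equation}\label{raise}
X_\phi^{k+1}=\sum_{\alpha\in Q_+^\vee}K_\alpha\,T_\alpha^{k,\sigma}X_\phi^k .
\end{equation}
Indeed, $C_{is,ju}=(\alpha_i^\vee,\alpha_j)u$ for $s>k_i$, $u\le k_j$. Also, adding
$k_i$ to $s$ and $k_j$ to $u$ adds $k(\alpha_i^\vee,\alpha_j^\vee)$ to
$C_{is,ju}$.

Define rational functions $B_\alpha$, $\alpha\in Q_+^\vee$, by $B_0=1$ and
\begin{equation}\label{B}
B_\alpha(q,z)=\frac1{z^\alpha q^{(\alpha,\alpha)/2}-1}
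\sum_{\alpha'+\alpha''=\alpha,\ \alpha'\ne0}K_{\alpha'}(q,z)\,B_{\alpha''}(q,q^{\alpha'}z).
\end{equation}
Put $c_\alpha=B_\alpha(q,z)\,c_0(q,q^\alpha z)$ and
$\Phi^{k,\sigma}=\sum_\alpha c_\alpha T_\alpha^{k,\sigma}$. Relation (\ref{B})
is equivalent to
\begin{equation}\label{c}
z^\alpha q^{(\alpha,\alpha)/2}c_\alpha(q,z)=
\sum_{\alpha'+\alpha''=\alpha}K_{\alpha'}(q,z)\,c_{\alpha''}(q,q^{\alpha'}z).
\end{equation}

\begin{proposition}\label{loc}
For dominant $\lambda$ we have $\chi_\lambda=\Phi^{k,\lambda}F_\lambda$.
\end{proposition}

\begin{proof}
Let $\xi\in Q^\vee$ be dominant, let $w_0$ be the longest element of the finite
Weyl group, and put $w=t_{w_0\xi}$. The positive affine roots made negative by
$w$ have the form $-\gamma+n\delta$ with $\gamma>0$, $n\ge1$. They pair
positively with the weight of $v_{w_0\lambda}$. So by the Demazure character
formula \cite[Theorem 8.2.9]{Ku} the character of $F_{\lambda+k\xi}$ is obtained
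from that of $F_\lambda$ by the Demazure operator of $w$ (compare \cite{FoL}).

This operator is a combination of the elements $y\le w$. Its coefficients are
sums of products of the functions $\pm(1-q^nz^{\pm\gamma})^{-1}$ and monomials,
and do not depend on $k$ and $\lambda$; they expand in
$\ZZ[q^{\pm1}][[z]]$, as the coefficients of each simple Demazure operator have
the form $(1-q^nz^{\pm\gamma})^{-1}$. As $F_\lambda$ is a $\g$--module, each $y$
acts on its character as a translation $t_\zeta$. Here $\zeta$ is a weight of the
level one module $F_\xi$, so $\xi-\zeta\in Q_+^\vee$. Applying $t_{-\xi}$ we get
\begin{equation}\label{dem}
\ch U(\n_\xi)v_\lambda=\sum_{\alpha\in Q_+^\vee}c_\alpha^\xi\,T_\alpha^{k,\lambda}F_\lambda,
\end{equation}
where the series $c_\alpha^\xi$ do not depend on $k$ and $\lambda$.

Let all $(\xi,\alpha_i)$ tend to infinity. The left hand side of (\ref{dem})
tends to $\chi_\lambda$, coefficientwise in $\ZZ((q))$. Take $\lambda=0$ and $k$
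greater than all the coordinates of $\beta\in Q_+$. The coefficient of
$z^{k\alpha+\beta}$ on the right is $q^{k(\alpha,\alpha)/2}$ times the
coefficient of $z^\beta$ in $c_\alpha^\xi$, plus terms with $\alpha'<\alpha$. By
induction on $\alpha$ the series $c_\alpha^\xi$ have limits $c_\alpha^\infty$,
and $c_0^\infty=c_0$. The same argument shows that any family of series
$a_\alpha$ is determined by the sums
$\sum a_\alpha z^{k\alpha}q^{k(\alpha,\alpha)/2}$, $k\ge1$. Hence (\ref{raise})
with $\phi=0$ implies that the $c_\alpha^\infty$ satisfy (\ref{c}). So
$c_\alpha^\infty=c_\alpha$, and it remains to pass to the limit in (\ref{dem}).
\end{proof}

\pt{2.6}
Consider the rational functions
$$A_\alpha(\lambda;q,z)=z^{k\alpha}q^{\frac k2(\alpha,\alpha)-(\lambda,\alpha)}
F_\lambda(q,q^\alpha z)\,B_\alpha(q,z).$$

\begin{theorem}\label{bos}
For dominant weights $\lambda$, $\mu$ and a dominant coweight $\xi$ we have
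$$d_\xi(k,\lambda,\mu)=\Biggl[\sum_{\alpha,\alpha'\in Q_+^\vee}
\frac{A_\alpha(\lambda;q,z)\,A_{\alpha'}(\mu;q^{-1},q^\xi z)}
{\prod_{\gamma>0}\prod_{j=(\alpha,\gamma)+1}^{(\xi-\alpha',\gamma)-1}(1-q^jz^\gamma)}
\Biggr]_{\lambda+\mu+k\xi}.$$
It is enough to sum over the finite set of pairs for which
$\xi+(\lambda+\mu)/k-\alpha-\alpha'$ is a non--negative combination of simple
roots.
\end{theorem}

\begin{proof}
By theorem~\ref{glue} and (\ref{shift}) we have to compute
$\chi_\lambda(q,z)\chi_\mu(q^{-1},q^\xi z)$. Substitute proposition~\ref{loc}.
Euler's identities show that $q\mapsto q^{-1}$ takes $(qx)_\infty^{-1}$ to
$(x)_\infty$. So for each $\gamma$ the infinite products combine into
$(q^{(\xi-\alpha',\gamma)}z^\gamma)_\infty/(q^{(\alpha,\gamma)+1}z^\gamma)_\infty$,
which gives the stated denominator. The term $(\alpha,\alpha')$ is divisible by
$z^{k(\alpha+\alpha')}$, and dominant weights are non--negative combinations of
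simple roots. This proves the last statement.
\end{proof}

If $(\lambda,\theta),(\mu,\theta)\le k$, then $F_\lambda$ and $F_\mu$ are given
by the Weyl formula, and the number of pairs is bounded in terms of $\g$ and
$\xi$ alone.

\pt{2.7}
Let us see how the main theorem of \cite{FL} arises. Take
$\g=\mathfrak{sl}_2$, $\lambda=l$, $\mu=r$ with $0\le l,r\le k$, and
$\xi=N-1\ge1$. By the Rogers--Selberg identity and the uniqueness noted in the
proof of proposition~\ref{loc},
$$B_{m\alpha_1}=\prod_{i=1}^m(1-q^i)^{-1}(1-q^{1-i-m}z^{-1})^{-1}.$$
Write $V_l=(1-z)^{-1}+z^l(1-z^{-1})^{-1}$, do the same for $V_r$, and replace
$z$ by $qz$. The sum in theorem~\ref{bos} becomes the sum over all $m,n\ge0$ of
the functions of \cite{FL},
{\footnotesize
$$d_N^{m,n}=\frac{\prod_{i=1}^m(q^iz)^{l_i}\prod_{i=1}^n(q^{N+1-i}z)^{r_i}}
{(q)_{[m/2]}\,(q^{-1};q^{-1})_{[n/2]}
\prod\limits_{i=[m/2]+1}^m(1-q^{-i}z^{-1})\prod\limits_{i=m+1}^{N-n}(1-q^iz)
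\prod\limits_{i=[n/2]+1}^n(1-q^{i-N-1}z^{-1})},$$}%
where $(l_i)=(l,k-l,l,\dots)$ and $(r_i)=(r,k-r,r,\dots)$.

The bracket keeps the powers of $z$ up to $L=((N-1)k+l+r)/2$. The $z$--degree
$e$ of the numerator satisfies
$$2(e-L)=(m+n-N+1)k-l_{m+1}-r_{n+1}.$$
For $m+n=N$ this number changes its sign with the parity of $m$. Let $R$ be the
sum of the terms with $m+n<N$ and of the terms with $m+n=N$ from one parity class
with $e\le L$. The choice of the class divides the set of triples $(k,l,r)$ into
two closed cones; these are the cases of \cite[Theorem 3]{FL}. Every other term
has $e\ge L$ and has order at least $e+(m+n)/2$ at $z=0$. Therefore
\begin{equation}\label{gap}
\chi_l(q,qz)\,\chi_r(q^{-1},q^Nz)=R+O(z^{L+N/2}),
\end{equation}
and the character $d$ is the part of $R$ of degree at most $L$.

The theorem of \cite{FL} says that $d=R$, and it follows quickly. Each term of
$R$ has degree at most $e$ at $z=\infty$, and $(R-d)(qz)_N$ is a polynomial in
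$z$ of order greater than $L$. The space $D_N(k,l,r)$ is spanned by the monomials
$\prod e_i^{a_i}$ with $a_1\le l$, $a_N\le r$, $a_i+a_{i+1}\le k$
\cite[2.5]{FL}. So $\deg d\le L-|k-l-r|/2$ for even $N$ and
$\deg d\le L-|l-r|/2$ for odd $N$. Far from the walls of the cone $R-d$ thus has
degree at most $L-N$, and so it vanishes. The residues of $R$ are finite
combinations of exponential functions of $(k,l,r)$, so they vanish identically.
Hence on the whole cone $R$ is a polynomial of degree at most $L$, and $R=d$.

In higher rank the bracket cannot be removed in this way. Let
$\g=\mathfrak{sp}_4$, $\xi=0$, $\lambda=n\omega_1$, $\mu=n\omega_2$ and $k=cn$
with a large constant $c$. Only $\alpha=\alpha'=0$ contributes, and
$d=[V_\lambda V_\mu\prod_{\gamma>0}(1-z^\gamma)]_{\lambda+\mu}$ counts the
irreducible components of $V_\lambda\otimes V_\mu$. By the symplectic Pieri rule
they correspond to the partitions $(2n-j-b,n-j+b)$ with $0\le b\le\min(j,n-j)$.
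Their number $\lfloor(n+2)^2/4\rfloor$ is not a polynomial in $n$. But if $d$
were a finite sum of fixed rational functions multiplied by $n$th powers of
monomials, then its limit at $q=z=1$ would be a polynomial in $n$.

\pt{2.8}
We turn to the fermionic side. For two collections $\phi$, $\psi$ put
$p=\phi+\psi-Cv$ and
$$M^k_{\phi,\psi}=\sum_{v:\ p\ge0}q^{\frac12v^tCv-\phi^tv}z^{|v|}
\prod_i\prod_{s=1}^{k_i}\bin{p_{i,s}+v_{i,s}}{v_{i,s}}_q .$$
By $\psi+\xi$ denote the collection $\psi_i(s)+(\xi,\alpha_i)s$.

Call $\phi$ a profile if each $\phi_i$ is a concave integer function on $\ZZ_+$
that vanishes at $0$ and is constant for $s\ge k_i$. Put
$\sigma(\phi)=\sum\phi_i(k_i)\omega_i$. Let $G_\phi$ be obtained from
$M^\infty_{\phi,0}$ by replacing each $z^\beta$ with
$z^\beta V_{\sigma(\phi)-\beta}(z)$. The transition from the $G_\phi$ to the
irreducible characters is unitriangular, and every dominant weight has the form
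$\sigma(\phi)$. So for dominant $\lambda$ and $\mu$ there are finite expansions
$$F_\lambda=\sum_\phi a_\phi(q)z^{\lambda-\sigma(\phi)}G_\phi,\qquad
F_\mu=\sum_\psi b_\psi(q)z^{\mu-\sigma(\psi)}G_\psi$$
with $a_\phi,b_\psi\in\ZZ[q^{\pm1}]$. In general these coefficients are not
positive.

\begin{theorem}\label{fer}
{\rm(i)} For any such expansions
$$d_\xi(k,\lambda,\mu)=\sum_{\phi,\psi}a_\phi(q)\,b_\psi(q^{-1})\,
z^{\lambda-\sigma(\phi)}(q^\xi z)^{\mu-\sigma(\psi)}M^k_{\phi,\psi+\xi}.$$

{\rm(ii)} We have $d_\xi(k,0,0)=M^k_{0,\xi}$. More generally, let $0\le l,r\le k$,
and let $\alpha_a$, $\alpha_b$ have coefficient one in $\theta$. Then
$d_\xi(k,l\omega_a,r\omega_b)=M^k_{\phi,\psi+\xi}$, where
$\phi_i(s)=\delta_{ia}\min(s,l)$ and $\psi_i(s)=\delta_{ib}\min(s,r)$.
\end{theorem}

For $\mathfrak{sl}_2$ statement (ii) is \cite[Theorem 1]{FL}. Together with
theorem~\ref{bos} it gives (\ref{ident}).

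\begin{proof}
In the following lemmas all functions are concave, take integer values and
vanish at $0$.

\begin{lemma}\label{one}
Let $\g=\mathfrak{sl}_2$, let $\phi$, $\psi$ be defined on $\{0,\dots,k+1\}$, and
let $E_m$ be the coefficient of $z^m$ in $X_\phi^k(q,z)X_\psi^k(q^{-1},z)$.

{\rm(i)} If $(\phi+\psi)(k)<2m\le(\phi+\psi)(k+1)$, then $E_m=0$.

{\rm(ii)} If $k=\infty$ and $\phi$, $\psi$ are eventually constant, then
$E_m=-E_{m'}$ for $m+m'=(\phi+\psi)(\infty)+1$.
\end{lemma}

\begin{lproof}
At level $k$ we have $\chi_l=X^k_{\min(s,l)}$ for $0\le l\le k$, and the
Rogers--Selberg recursion $\chi_l(z)=\chi_{l-1}(z)+z^l\chi_{k-l}(qz)$ holds
(\cite{FS}, \cite[2.4, 2.5]{FL}).

Write $\phi(s)=cs+\sum_j\min(s,u_j)$ with breaks $1\le u_1\le u_2\le\dots\le k$.
Suppose that there are at least two breaks, and put $a=u_1$, $b=u_2$. Define
$\phi'$ by replacing $a,b$ with $a-1,b+1$, and $\phi''$ by replacing them with
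the single break $b-a$. We claim that
$$X^k_\phi=X^k_{\phi'}+(q^{1-\phi(1)}z)^aX^k_{\phi''}.$$
For $k=b$ this is the recursion above. For $k>b$ fix the entries $v_s$ with
$s>b$, and let $n$ be their sum. The remaining sums are those of level $b$ with
$z$ replaced by $q^{2n}z$. For $s>b$ we have $\phi'=\phi$ and
$\phi''=\phi-2a$, which accounts for the extra factor $q^{2an}$. This proves the
claim.

The hypothesis of (i) for $(\phi,m)$ implies it for $(\phi',m)$ and
$(\phi'',m-a)$, and the symmetry in (ii) is the same for all three terms. We use
induction on the number of breaks and then on the smallest break, first for
$\phi$ and then for $\psi$. It reduces the lemma to the case
$\phi=cs+\min(s,l)$, $\psi=c's+\min(s,r)$ with $0\le l,r\le k$.

In (i) put $N=c+c'+1$. The hypothesis becomes $L<m\le L+(N-1)/2$, so $N\ge2$ and
$E_m=0$ by (\ref{gap}) and $\deg R\le L$. In (ii) we have $c=c'=0$ and
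$X^\infty_\phi=V_l/(qz)_\infty$. The product equals $(1-z)V_lV_r$, which has the
stated symmetry.
\end{lproof}

\begin{lemma}\label{MN}
For any $\g$ put $\sigma=\sum(\phi_i+\psi_i)(k_i)\,\omega_i$. Then
$$[X_\phi^k(q,z)X_\psi^k(q^{-1},z)]_\sigma=M^k_{\phi,\psi}.$$
\end{lemma}

\begin{lproof}
For any integer $p$ the $q$--binomial theorem gives
\begin{equation}\label{split}
\frac{(q^{p+1})_n}{(q)_n}=\sum_{n'+n''=n}\frac{q^{pn''}}{(q)_{n'}(q^{-1};q^{-1})_{n''}}.
\end{equation}
Also, for $v=v'+v''$ and $p=\phi+\psi-Cv$,
$$\tfrac12v^tCv-\phi^tv+p^tv''=
(\tfrac12v'^tCv'-\phi^tv')-(\tfrac12v''^tCv''-\psi^tv'').$$
So the product of the two series is the sum $M^k_{\phi,\psi}$ without the
restriction $p\ge0$, with the binomials read as (\ref{split}). We have
$$(Cv)_{i,s}=(\alpha_i^\vee,|v|)-\sum_{u/\nu_j>s/\nu_i}
(\alpha_i^\vee,\alpha_j^\vee)(u/\nu_j-s/\nu_i)\,v_{j,u}.$$
In particular the bracket imposes the conditions $p_{i,k_i}\ge0$. Fix $|v|$
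satisfying them. We must show that the terms with some $p_{i,s}<0$ cancel.

Order the pairs $(i,s)$ by decreasing $s/\nu_i$, breaking ties in any fixed way.
By the last formula $p_{i,s}$ depends only on $|v|$ and on the entries of $v$ at
the preceding pairs. Group the terms by the first pair $(i,s)$ with
$p_{i,s}<0$ and by the part $v^0$ of $v$ at the preceding pairs. Then $s<k_i$ and
$p_{i,s+1}\ge0$. Within a group the other entries of $v$ are restricted only by
the value of $|v|$.

Apply (\ref{split}) to these other entries, so that $v=v^0+v'+v''$. Fix the parts
$w'$, $w''$ of $v'$, $v''$ of colours different from $\alpha_i$. The remaining sum
is proportional to a coefficient $E_m$ of level $s$ for the functions
$$\phi^*(u)=\phi_i(u)-(C(v^0+w'))_{i,u},\qquad\psi^*(u)=\psi_i(u)-(Cw'')_{i,u}.$$
They are concave for $0\le u\le s+1$: the other colours contribute concave
functions, and the entries of $v^0$ of colour $\alpha_i$ contribute a linear one.
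Finally, $p_{i,u}=\phi^*(u)+\psi^*(u)-2m$ for $u=s$ and $u=s+1$. So $E_m=0$ by
lemma~\ref{one}(i).
\end{lproof}

\begin{lemma}\label{XG}
For a profile $\phi$ and $\sigma=\sigma(\phi)$ we have
$X_\phi^k=\Phi^{k,\sigma}G_\phi$.
\end{lemma}

\begin{lproof}
In $X_\phi^\infty(q,z)X_0^\infty(q^{-1},z)$ fix the entries of all colours but
one, and apply lemma~\ref{one}(ii). We find that the coefficient of $z^\beta$ is
an antisymmetric function of $\sigma+\rho-\beta$ under the Weyl group. For
dominant $\sigma-\beta$ it is given by lemma~\ref{MN} at a large level. By the
Weyl formula the product equals $G_\phi\prod_{\gamma>0}(1-z^\gamma)$. Since
$X_0^\infty(q^{-1},z)=\prod_{\gamma>0}(z^\gamma)_\infty$, we get
$X_\phi^\infty=c_0G_\phi$.

So $\Delta_j=X_\phi^j-\Phi^{j,\sigma}G_\phi$ tends to zero $z$--adically as
$j\to\infty$. By (\ref{raise}) and (\ref{c}),
$\Delta_{j+1}=\Delta_j+\sum_{\alpha\ne0}K_\alpha T_\alpha^{j,\sigma}\Delta_j$ for
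$j\ge k$. Hence the terms of lowest degree in $\Delta_k$ would be present in all
$\Delta_j$. Therefore $\Delta_k=0$.
\end{lproof}

By proposition~\ref{loc} and lemma~\ref{XG} we have
$\chi_\lambda=\sum a_\phi z^{\lambda-\sigma(\phi)}X_\phi^k$, and similarly for
$\mu$. Statement (i) now follows from theorem~\ref{glue}, formula (\ref{shift})
and lemma~\ref{MN}.

For (ii) it suffices to show that $G_\phi=V_{l\omega_a}$, that is, that only
$v=0$ occurs in $M^\infty_{\phi,0}$. Put
$\zeta(u)=\sum_{s\ge\nu_iu}v_{i,s}\alpha_i^\vee$. As $\nu_a=1$, we have
$$v^tCv=\int_0^\infty(\zeta(u),\zeta(u))\,du,\qquad
\phi^tv=\int_0^l(\omega_a,\zeta(u))\,du .$$
The coweight $\omega_a$ is minuscule, so $2(\omega_a,\zeta)\le(\zeta,\zeta)$ on
$Q^\vee$. Hence $v^tp\le-\frac12v^tCv<0$ for $v\ne0$, which is incompatible with
$p\ge0$. For $\phi=0$ the same inequality holds in every type.
\end{proof}

\pt{2.9}
We end with the conjecture of \cite[2.8]{FL}. In the notation of 2.7 let
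$l=r=k$ and $N=2p+1$, and put $d_{M'}=\sum_{s=0}^pd_N^{2s,N-2s}$. The conjecture
says that $P_N=d_{M'}\prod_{i=1}^N(1-q^{-i}z^{-1})$ is a polynomial.

\begin{proposition}
The conjecture holds, and
$$P_N=z^{k(p+1)}q^{k(p+1)^2}\sum_{j=0}^pq^{-j(N-j)}z^{-j}\bin pj_q^2 .$$
\end{proposition}

\begin{proof}
Put $y=q^{-1}$, $x=(qz)^{-1}$ and $u=z^{k(p+1)}q^{k(p+1)^2}$. Then
$$d_N^{2s,N-2s}=\frac u{(y^{-1};y^{-1})_s\,(y;y)_{p-s}\,(y^sx;y)_{p+1}}.$$
Expand the last factor in powers of $x$ and sum over $s$ by (\ref{split}). We
obtain
$$d_{M'}=u\sum_{n\ge0}\bin{n+p}p_y^2x^n
=\frac u{(x;y)_N}\sum_{j=0}^py^{j^2}\bin pj_y^2x^j .$$
The second equality is Heine's transformation
$${}_2\phi_1(a,b;c;y,x)=\frac{(abx/c;y)_\infty}{(x;y)_\infty}\,
{}_2\phi_1(c/a,c/b;c;y,abx/c)$$
with $a=b=y^{p+1}$, $c=y$. This gives the formula. Since $j(N-j)\le p(p+1)$ and
$k\ge1$, all the exponents of $q$ and $z$ in $P_N$ are non--negative.
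\end{proof}

\end{document}
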